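# Market Interventions That Work in Every Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can an authority remove the deadweight loss of oligopoly without knowing demand or costs? We show that it can. In each period it adds to a firm's recurring transfer the firm's latest price cut multiplied by its previous sales, and charges the total to consumers. Under this rule, in every equilibrium of the infinitely repeated pricing game, neither consumers nor any firm lose, and prices converge to marginal costs. Demand may be nonlinear, with any pattern of substitutes and complements. Firms may have private information, be arbitrarily patient, and collude. We bound the speed of convergence and the discounted gain by a single measure of demand spillovers. With infrequent revisions, the guaranteed gain is within a constant factor of the best available to any voluntary, self-financing mechanism. By contrast, no marginal per-unit subsidy is robust to demand curvature, even when the Slutsky matrix is known exactly.

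## 1. Introduction

Market power in one product spills over to its substitutes and complements. An authority that wants to correct the resulting losses, such as a government or a marketplace operator, cannot estimate all of these spillovers. What can it reliably achieve?

Galeotti, Golub, Goyal, Talamàs and Tamuz (2024), henceforth GGGTT, give an answer for large markets. Under a condition they call *significant structure*, a noisy Slutsky matrix is enough to design per-unit subsidies that raise surplus with high probability. Their guarantee concerns infinitesimal interventions and static competition. It requires strong complementarities and demand that is locally linear in own price, and the direct gains go to producers. They leave nonlinear demand open, and suggest either learning pass-through or finding instruments that act on prices more directly.

This paper takes the second route and obtains a guarantee free of all these restrictions. The instrument is a *rolling contract*. When a firm cuts its price by a dollar, its recurring transfer rises by one dollar for each unit it sold in the previous period. When it raises its price, the transfer falls by the same formula. Consumers pay for the transfers in a lump sum. The authority needs only to record prices and sales.

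Our main result is that **every equilibrium under this rule is a Pareto improvement for firms and consumers as a group, and converges to the first best**. This holds for any number of products, any ownership structure, any information firms have about demand or one another, and any discount factors below one.

The word "every" is the substance of the result. Patient firms can ordinarily sustain high prices by threatening price wars. Under the rolling contract, a firm can lock in its current income forever by pricing at cost, whatever its rivals do. Firms as a group can add to their income only by reducing deadweight loss, of which there is a finite amount. The rewards available for cooperation therefore run out, and any remaining markup invites a deviation that cannot be punished.

The quantitative guarantees depend on a spillover index $\Lambda$. For linear demand and single-product firms, $\Lambda$ is the largest eigenvalue, in magnitude, of the normalized Slutsky matrix. Deadweight loss falls geometrically. Under static competition, each period leaves at most a fraction $(\Lambda/(1+\Lambda))^2$ of it. With the hedonic demand system that GGGTT show to lack significant structure, one period removes at least 71% of the loss.

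We also prove two negative results. The theorem of GGGTT cannot be extended to nonlinear demand with their instrument and their data. And no voluntary, self-financing mechanism can guarantee more than order $1/\Lambda$ of the discounted loss, which is the order that the rolling contract attains with infrequent revisions.

### 1.1 Structure of the paper

Section 2 sets out the model. Section 3 shows why marginal subsidies fail, and Section 4 works through linear demand. Section 5 develops the main tools, and Section 6 states the main result. Section 7 treats optimality, quantity competition, and changing demand. Omitted proofs are in the Appendix.

### 1.2 Related literature

The rule has a precedent in the regulation of a single firm. The change in a firm's income under our contract is the performance index that Finsinger and Vogelsang (1981, 1985) proposed for the manager of a public enterprise; see also Tam (1981). The index, and convergence with one firm, are theirs. Our contribution is the theorem for many strategic firms, which covers all equilibria and information structures, together with the rates and the converse.

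Loeb and Magat (1979) and Sappington and Sibley (1988) pay a monopolist its contribution to consumer surplus. Schwermer (1994) and Kim and Lee (1995) develop oligopoly versions. These schemes use knowledge of demand. Payments of this kind can also be estimated by randomization (Babaioff, Kleinberg and Slivkins, 2015), but consumers' gains need not cover them. Guo and Shmaya (2019) study minimax-regret regulation of a monopolist. Koh (2026) analyzes how curvature shapes oligopoly pass-through.

One period of our rule is a forward sale of the previous period's output. Forward sales can strengthen competition (Allaz and Vila, 1993), but when firms choose them they can sustain collusion (Liski and Montero, 2006). Protecting status quo trades while opening the margin is the idea of dual-track reform (Lau, Qian and Roland, 2000) and is related to retrading (Ghosal and Morelli, 2004). Johnson, Rhodes and Wildenbeest (2023) and Banerjee (2023) weaken collusion by directing demand to firms that cut prices.

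Our deviation argument resembles the smoothness method of Roughgarden (2015). The static dynamics are a form of the proximal point algorithm (Rockafellar, 1976). The converse uses the information-rent argument of Myerson and Satterthwaite (1983) and Mailath and Postlewaite (1990).

## 2. Framework

### 2.1 Demand side

There are $n$ products. Price-taking households have quasilinear utility. Their total surplus at prices $p$ is $v(p)$, and demand is $q(p)=-\nabla v(p)$. As in GGGTT, quantities lie in $\mathbb R^n$. Where it exists, $D(p)=-\nabla^2v(p)$ is the Slutsky matrix.

### 2.2 Supply side

The products are partitioned among firms. A subscript $i$ selects the coordinates belonging to firm $i$. Prices lie in a compact box $\mathcal P=\prod_i\mathcal P_i$ that contains the vector $c$ of constant marginal costs. Firms serve demand at their posted prices.

A *market state* is a pair $(v,c)$. The status quo $p^0\in\mathcal P$ and $q^0=q(p^0)$ are observed. The status quo need not be a static equilibrium; it may, for example, be collusive.

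**Assumption 1.** In each state, $v$ is convex and continuously differentiable on $\mathbb R^n$. Each firm's demand slopes down: for $p\in\mathcal P$ and $p_i'\in\mathcal P_i$ with $p_i'\ne p_i$,
$$(p_i-p_i')\cdot\big(q_i(p_i',p_{-i})-q_i(p)\big)>0 .$$
Demand on $\mathcal P$ is bounded uniformly over states.

### 2.3 The intervention and equilibrium

Firms choose prices $p^t$ simultaneously at dates $t=1,2,\dots$, and sell $q^t=q(p^t)$.

**Definition 1.** The *rolling contract* pays firm $i$ at date $t$ the amount
$$T_i^t=T_i^{t-1}+q_i^{t-1}\cdot(p_i^{t-1}-p_i^t),\qquad T_i^0=0.\tag{1}$$
Households pay $\sum_iT_i^t$, which they treat as a lump sum.

The budget balances at every date. The payments can be computed product by product, so the authority need not know who owns what.

Firm $i$'s income is $\pi_i^t=(p_i^t-c_i)\cdot q_i^t+T_i^t$. Its payoff is $U_i=(1-\beta_i)\sum_{t\ge1}\beta_i^{t-1}\pi_i^t$, where $\beta_i\in[0,1)$.

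Information is arbitrary. A random variable $\omega$, with any distribution, determines the market state and all randomization devices. Before each date, each firm receives a signal that is a measurable function of $\omega$ and past prices. Firms have perfect recall, and firm $i$'s first signal includes $c_i$.

An *equilibrium* is a Bayes–Nash equilibrium: each firm's strategy maximizes its expected payoff given its first signal. A firm with $\beta_i=0$ is understood to maximize its expected current income at every date. The definition includes mixed, correlated and subgame-perfect equilibria, under perfect or private monitoring.

With complete information, observed prices and public randomization, an equilibrium exists by Harris, Reny and Robson (1995), since actions are compact and payoffs continuous. We do not claim existence for every information structure.

### 2.4 Surpluses

Total surplus is $W(p)=v(p)+(p-c)\cdot q(p)$. Consumer surplus net of the charge is $C^t=v(p^t)-\sum_iT_i^t$. Define
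$$B(p',p)=v(p')-v(p)+q(p)\cdot(p'-p),$$
which is nonnegative by convexity. Deadweight loss is
$$L(p)=W(c)-W(p)=B(c,p)\ge0 .$$
Write $L^t=L(p^t)$, and write $g^t=p^t-c$ for the vector of margins. When firms share a discount factor $\beta$, the discounted gain is
$$\Gamma=(1-\beta)\sum_{t\ge1}\beta^{t-1}\,\mathbb E[L^0-L^t].$$

## 3. The case of per-unit subsidies

As a benchmark, consider the instrument of GGGTT. Single-product firms compete once, and firm $j$ receives $\sigma_j$ per unit sold. Let $\dot W_\sigma$ be the derivative of equilibrium total surplus in the direction $\sigma$.

**Proposition 1.** Take a linear demand system whose Slutsky matrix $D$ is negative definite with diagonal $-1$. Let $p^0$ be an interior static equilibrium with positive quantities, and suppose $Dq^0$ has at least two nonzero entries. For every $\epsilon>0$ there are smooth demand systems $v^+$ and $v^-$ such that:

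1. Both have quantities $q^0$ and Slutsky matrix $D$ at $p^0$, and their Slutsky matrices are within $\epsilon$ of $D$ at all prices.
2. In both, $p^0$ is a strict equilibrium that is locally stable under best replies and extends to a locally unique equilibrium under small subsidies.
3. $\dot W^+_\sigma=-\dot W^-_\sigma$ for every $\sigma$.

Consequently, any rule based on a signal of $(D,q^0)$ achieves $\dot W>0$ with probability at most $1/2$ in one of the two markets. This is so even if the signal is exact and the market has significant structure. The difficulty is that a subsidy works through pass-through, which depends on curvature.

## 4. Illustrative example: Linear demand

Suppose demand is linear, each firm sells one product, and $\beta_i=0$. Choose units so that $A=-D$ has unit diagonal. At an interior equilibrium under the rolling contract, the first-order conditions are $g^t=q^t-q^{t-1}$. Since $q^t-q^{t-1}=-A(g^t-g^{t-1})$,
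$$g^t=(I+A)^{-1}A\,g^{t-1},\qquad L^t=\tfrac12\,g^t\cdot Ag^t .$$
Along an eigenvector of $A$ with eigenvalue $\lambda$, each period multiplies the loss by $(\lambda/(1+\lambda))^2$.

Here the same prices can be obtained with per-unit subsidies. If demand is linear in own price, the subsidy $\sigma_j^t=q_j^{t-1}/|D_{jj}|$ pays firm $j$ the amount $-q_j^{t-1}p_j^t$ plus terms it cannot currently affect. It therefore gives the same best replies as (1). Starting from a static equilibrium, the first such subsidy equals the firm's existing markup.

The two instruments differ once demand is curved. The example also leaves out forward-looking firms, which can manipulate future baselines and punish one another. We now address both issues.

## 5. Surplus accounting and spillovers

### 5.1 A key tool: The stock of remaining rents

Let $r_i^t=\pi_i^t-\pi_i^{t-1}$, $r^t=\sum_ir_i^t$, and $b^t=C^t-C^{t-1}$.

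**Lemma 1.** On every path of prices,
$$r_i^t=g_i^t\cdot(q_i^t-q_i^{t-1}),\qquad b^t=B(p^t,p^{t-1})\ge0,\qquad L^{t-1}-L^t=b^t+r^t .$$
Moreover, $U_i=\pi_i^0+\sum_{t\ge1}\beta_i^{t-1}r_i^t$.

*Proof.* Substituting (1) gives the first two identities. Transfers cancel, so $C^t+\sum_i\pi_i^t=W(p^t)$, which gives the third. The increments $r_i^t$ are bounded, so we may substitute $\pi_i^t=\pi_i^0+\sum_{u\le t}r_i^u$ into $U_i$ and exchange the sums. ∎

Fix an equilibrium, and define firm $i$'s *remaining rent* as
$$G_i^t=\sum_{u\ge t}\beta_i^{u-t}\,\mathbb E r_i^u .$$
These numbers are bounded uniformly in $t$ and satisfy
$$\mathbb E r_i^t=G_i^t-\beta_iG_i^{t+1}.\tag{2}$$

For $s\in[0,1)$ and $p\in\mathcal P$, with $g=p-c$, put
$$\phi_i(s,p)=g_i\cdot\big(q_i(c_i+sg_i,\,p_{-i})-q_i(p)\big).$$
By Assumption 1, $\phi_i(s,p)\ge0$, with equality only if $p_i=c_i$.

**Lemma 2.** For all $i$, $t\ge1$ and $s\in[0,1)$,
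$$G_i^t\ \ge\ s\,\mathbb E r_i^t+s\,\mathbb E\phi_i(s,p^t).\tag{3}$$
In particular, $G_i^t\ge0$. For $s\in(0,1)$,
$$\mathbb E\phi_i(s,p^t)\ \le\ \frac{1-s}{s}\,G_i^t+\beta_iG_i^{t+1}.\tag{4}$$

*Proof.* Consider the following deviation. Firm $i$ follows its strategy before date $t$. At $t$ it computes the prescribed price $p_i^t$ and posts $c_i+s(p_i^t-c_i)$ instead. After $t$ it always posts $c_i$. This is feasible because the firm knows $c_i$ and $\mathcal P_i$ is convex.

Play before $t$ is unchanged, and so are rivals' prices at $t$. By Lemma 1, the firm's increment at $t$ becomes
$$s\,g_i^t\cdot\big(q_i(c_i+sg_i^t,\,p_{-i}^t)-q_i^{t-1}\big)=s\,r_i^t+s\,\phi_i(s,p^t).$$
All its later increments are zero, however rivals react. The deviation is unprofitable, which gives (3). Taking $s=0$ gives $G_i^t\ge0$, and substituting (2) gives (4). ∎

**Lemma 3.** For every $t\ge0$,
$$\sum_i\Big[G_i^{t+1}+(1-\beta_i)\sum_{u\ge t+2}G_i^u\Big]\ \le\ \mathbb EL^t.\tag{5}$$

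*Proof.* By Lemma 1, $\sum_{u=t+1}^{N}r^u\le L^t-L^N\le L^t$. Take expectations and use (2):
$$\sum_i\Big[G_i^{t+1}+(1-\beta_i)\sum_{u=t+2}^{N}G_i^u-\beta_iG_i^{N+1}\Big]\le\mathbb EL^t .$$
The $G_i^u$ are nonnegative and bounded, and $\beta_i<1$. Hence each series $\sum_uG_i^u$ converges, so $G_i^{N+1}\to0$. Let $N\to\infty$. ∎

### 5.2 The spillover index

Convergence needs no further assumption. For rates, we compare the response of demand to all prices with its response to one firm's prices. Let $\mathcal P^+=\{2p-c:p\in\mathcal P\}$, a box containing $\mathcal P$.

**Definition 2.** A market has *spillover index at most* $\Lambda\ge1$ if there is a positive definite, block-diagonal matrix $M$, with one block $M_i$ for each firm, such that:

- **(a)** $v(p)-\frac12p\cdot Mp$ is convex in each firm's own prices on $\mathcal P$;
- **(b)** $\frac\Lambda2p\cdot Mp-v(p)$ is convex on $\mathcal P^+$.

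The matrix $M$ may depend measurably on the state. Nobody needs to know it.

For smooth demand, (a) says that firm $i$'s block of $-D(p)$ is at least $M_i$, and (b) says that $-D(p)\preceq\Lambda M$. By compactness, every twice continuously differentiable $v$ whose own blocks of $D(p)$ are negative definite on $\mathcal P$ has a finite index.

Three examples with single-product firms indicate magnitudes.

- **Linear demand.** We may take $\Lambda=\|A\|$, with $A$ as in Section 4.
- **Gross substitutes.** If own-price slopes have magnitudes in $[d_{\min},d_{\max}]$, we may take $\Lambda=2d_{\max}/d_{\min}$, whatever $n$ is. Indeed, $A=-D(p)$ has nonpositive off-diagonal entries, so $x\cdot(2\operatorname{diag}A-A)x\ge|x|\cdot A|x|\ge0$.
- **Hedonic demand.** In Pellegrino (2025), $-D=((1-\alpha)I+\alpha\Sigma)^{-1}$, where $\Sigma$ is positive semidefinite with unit diagonal. The diagonal entries of $-D$ are at least one, and its eigenvalues are at most $1/(1-\alpha)$. With $\alpha=0.12$, the value reported by GGGTT, we may take $\Lambda=1/0.88$.

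## 6. Main result

**Theorem 1.** Under Assumption 1, every equilibrium under the rolling contract has the following properties.

**(i) No losers.** Net consumer surplus $C^t$ is nondecreasing on every path. Each firm's expected payoff, given its first signal, is at least its status quo profit $\pi_i^0$.

**(ii) Efficiency.** $p^t\to c$ almost surely, and $\mathbb EL^t\to0$.

Suppose in addition that the spillover index is at most $\Lambda$ in every state.

**(iii) Speed.** Let $\bar\beta=\max_i\beta_i$, $\kappa=(1+\sqrt{\bar\beta})/(1-\sqrt{\bar\beta})$, and $H=\kappa\Lambda/2$. Then
$$\sum_{t\ge1}\mathbb EL^t\le H\,\mathbb EL^0,\qquad \mathbb EL^t\le H\Big(\frac H{1+H}\Big)^{t-1}\mathbb EL^0 .$$

**(iv) Discounted gain.** If firms share a discount factor $\beta$, then
$$\Gamma\ge\frac{\mathbb EL^0}{1+\Lambda^2}.$$
If $\beta\le1/(2\Lambda)$, then also $\Gamma\ge\mathbb EL^0/(1+2\Lambda)$.

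**(v) Static competition.** If $\beta_i=0$ for all $i$, then for every $t\ge1$,
$$\mathbb EL^t\le\Big(\frac{\Lambda}{1+\Lambda}\Big)^2\mathbb EL^{t-1}.$$

The rule is the same in every market, and none of the bounds depends on $n$ except through $\Lambda$. Part (iv) shows that patience cannot push the gains arbitrarily far into the future. Part (v) holds with equality in Section 4 when $g^0$ is a top eigenvector, so linear demand is a worst case.

For the examples of Section 5.2, the guaranteed shares of deadweight loss removed are as follows.

| Demand | One period, static competition | Discounted, any patience |
|---|---|---|
| Hedonic, $\Lambda=1/0.88$ | 71% | 43% |
| Linear gross substitutes, $\Lambda=2$ | 55% | 20% |

By Section 4, part (v) also holds for ordinary per-unit subsidies when single-product firms face demand that is linear in own price on $\mathcal P$, with known own-price slopes. No cross-price information is needed.

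**Remark 1.** Under significant structure $\Lambda$ is large, so these shares are small. The gain itself is not. Let $\beta_i=0$ and $M=I$, and suppose $-D(p)\succeq\lambda P$ on $\mathcal P$ for an orthogonal projection $P$. Then $b^1\ge\frac\lambda2\|P(p^1-p^0)\|^2$. Inequality (A.2) below gives $\mathbb Er^1\ge\mathbb E\|p^1-c\|^2$. Minimizing the sum over $p^1$ yields
$$\mathbb E[L^0-L^1]\ge\frac{\lambda}{\lambda+2}\,\mathbb E\|P(p^0-c)\|^2 .$$
In the normalized model of GGGTT, $p^0-c=q^0$ and industry profit is $\|q^0\|^2$. Significant structure gives $\lambda\to\infty$ and $\|Pq^0\|\ge\delta\|q^0\|$. The first period then gains at least $\delta^2-o(1)$ times industry profit, without using any signal.

### 6.1 Sketch of the proof

Lemma 3 says that remaining rents are summable over time. Lemma 2 says that a firm keeps a nonzero margin only if remaining rents are large enough to deter it from shading that margin and then pricing at cost. Together they force margins to zero.

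Under Definition 2, squared margins are bounded by rents, and deadweight loss is bounded by squared margins. All future losses together are therefore at most a multiple of the current loss, which gives geometric decay. Parts (iv) and (v) add a lower bound on the consumers' gain.

## 7. Discussion and concluding remarks

### 7.1 The limits of robust interventions

Could a more elaborate mechanism remove the loss much sooner? Let a *mechanism* be any game that determines, at each date, consumer prices in $\mathcal P$ and receipts for each firm. Households buy what they demand at those prices and finance the receipts. Messages, price controls and randomization are all allowed.

Call an equilibrium of a mechanism *acceptable* if every type of every firm expects at least its status quo profit, and households' expected discounted net surplus is at least its status quo level. By Theorem 1(i), every equilibrium under the rolling contract is acceptable.

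**Theorem 2.** For every even $n$ there is an environment with single-product firms, commonly known demand, and independent private costs, such that:

1. In every state, the status quo is a static Nash equilibrium and the spillover index is at most $\Lambda=n+1$.
2. For any common discount factor, every acceptable equilibrium of every mechanism satisfies
$$\Gamma\le\frac{6}{\Lambda-1}\,\mathbb EL^0 .$$

An authority can lower the per-period discount factor by allowing prices to change less often. The rolling contract then guarantees the share $1/(1+2\Lambda)$, by Theorem 1(iv). Running one round and freezing prices guarantees $(2\Lambda+1)/(\Lambda+1)^2$, by Theorem 1(v), which is asymptotically one third of the upper bound.

The best share that an acceptable mechanism can guarantee is therefore of order $1/\Lambda$. Some delay in reaching efficiency is unavoidable.

The contract is also the only one-period rule that offers its two protections.

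**Proposition 2.** Let households pay transfers $T_i(p,q)$ to firms. Suppose that for every market state consistent with $(p^0,q^0)$ and Assumption 1, and every $p\in\mathcal P$, households do not lose and no firm that prices at cost loses. Then
$$T_i(p,q)=q_i^0\cdot(p_i^0-p_i)$$
whenever $(p-p^0)\cdot(q-q^0)<0$.

### 7.2 Quantity competition and rising marginal costs

The authority need not know how firms compete. Suppose firm $i$ chooses $q_i$ from a compact convex set $Q_i\ni q_i^0$, at a continuous convex cost $K_i(q_i)$ that it knows. Prices are $p=\nabla V(q)$, where utility $V$ is strictly concave and continuously differentiable near $Q=\prod_iQ_i$. Prices and costs are bounded uniformly over states, and each firm observes its own past prices. Deadweight loss is measured against the maximum of $V-\sum_iK_i$ on $Q$.

**Proposition 3.** In this model, every equilibrium under the rolling contract satisfies Theorem 1(i), and $\mathbb EL^t\to0$.

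This covers capacity constraints, and cases in which efficiency requires some firms to produce nothing.

### 7.3 Noise and changing demand

Suppose the authority measures $q^{t-1}$ with an integrable, mean-zero error, identically distributed over time and independent of everything that can influence prices up to date $t$. Since (1) is linear in $q^{t-1}$, expected payoffs are unchanged under every strategy profile. Theorem 1 then holds with households protected in expectation.

Changes in demand also do limited damage. Return to price competition, and let $v_t$ vary exogenously, with demand $q_t=-\nabla v_t$.

**Proposition 4.** Suppose the $v_t$ satisfy Assumption 1 with a common bound, and Definition 2(a) with $M=I$. Suppose $\|q_t(p)-q_{t-1}(p)\|\le\epsilon$ on $\mathcal P$ for all $t$. Then in every equilibrium,
$$\limsup_{N\to\infty}\frac1N\sum_{t=1}^N\mathbb E\|p^t-c\|^2\le9\kappa^2\epsilon^2 .$$

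### 7.4 Scope

The rolling contract asks more of the authority than a small subsidy does. It must commit to recurring transfers that depend on prices, and it must be able to levy lump-sum charges. Products and their quality are fixed, and the status quo is not chosen in anticipation of the policy.

The guarantee for consumers is an aggregate one. It holds household by household if charges follow each household's own past purchases, but only if households do not manipulate those baselines.

Finally, an authority that knew marginal costs and could dictate prices would not need the contract. Its value is that firms choose their own prices and the authority estimates nothing.

## Appendix A. Omitted proofs

### A.1 Proof of Theorem 1

**Part (i).** Lemma 1 gives $b^t\ge0$. A firm that always posts $c_i$ has $r_i^t=0$ at every date, and so obtains exactly $\pi_i^0$. Its equilibrium payoff is at least this.

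**Part (ii).** By (4) with $s=1/2$, and Lemma 3,
$$\sum_{t\ge1}\mathbb E\phi_i(\tfrac12,p^t)\le\sum_{t\ge1}\big(G_i^t+\beta_iG_i^{t+1}\big)<\infty .$$
Hence $\phi_i(\frac12,p^t)\to0$ almost surely. In each state, $\phi_i(\frac12,\cdot)$ is continuous on the compact set $\mathcal P$ and positive wherever $p_i\ne c_i$. So every limit point of $p^t$ has $p_i=c_i$ for all $i$. Thus $p^t\to c$ and $L^t\to0$ almost surely.

With $g=p-c$, we have
$$L(p)=\int_0^1g\cdot\big(q(c+sg)-q(p)\big)\,ds.\tag{A.1}$$
So $L$ is uniformly bounded, and $\mathbb EL^t\to0$ by bounded convergence.

**Consequences of Definition 2.** Put $m_i^t=g_i^t\cdot M_ig_i^t$ and $m^t=\sum_im_i^t$. Condition (a) gives $\phi_i(s,p^t)\ge(1-s)m_i^t$. Then (4) gives
$$\mathbb Em_i^t\le \frac{G_i^t}{s}+\frac{\beta_iG_i^{t+1}}{1-s}.$$
Take $s=1/(1+\sqrt{\beta_i})$, or let $s\uparrow1$ if $\beta_i=0$. This yields
$$\mathbb Em_i^t\le(1+\sqrt{\beta_i})\big(G_i^t+\sqrt{\beta_i}\,G_i^{t+1}\big).\tag{A.2}$$

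Condition (b) gives
$$L^t=B(c,p^t)\le\tfrac\Lambda2m^t.\tag{A.3}$$

Next consider the nonnegative function $B(\cdot,p^{t-1})$. At $p^t$ it has value $b^t$ and gradient $-(q^t-q^{t-1})$. For $|\tau|\le1$, the point $p^t+\tau g^t$ lies in $\mathcal P^+$. By (b) and Lemma 1,
$$0\le B(p^t+\tau g^t,p^{t-1})\le b^t-\tau r^t+\tfrac\Lambda2\tau^2m^t.\tag{A.4}$$

**Part (iii).** Sum (A.2) over dates after $t$:
$$\sum_{u>t}\mathbb Em_i^u\le(1+\sqrt{\beta_i})\,G_i^{t+1}+(1+\sqrt{\beta_i})^2\sum_{u\ge t+2}G_i^u .$$
We have $1+\sqrt{\beta_i}\le\kappa$ and $(1+\sqrt{\beta_i})^2\le\kappa(1-\beta_i)$. Summing over firms and applying (5) gives $\sum_{u>t}\mathbb Em^u\le\kappa\,\mathbb EL^t$.

Let $S^t=\sum_{u>t}\mathbb EL^u$. By (A.3), $S^t\le H\,\mathbb EL^t$. The case $t=0$ is the first claim.

For $t\ge1$ the inequality reads $S^t\le H(S^{t-1}-S^t)$, so $S^t\le\frac H{1+H}S^{t-1}$. The second claim follows because $\mathbb EL^t\le S^{t-1}$.

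**Part (iv).** Write $G^t=\sum_iG_i^t$. By Lemma 1,
$$\Gamma=\sum_{t\ge1}\beta^{t-1}\mathbb E[b^t+r^t]\ \ge\ \mathbb Eb^1+G^1.\tag{A.5}$$
Set
$$s=\frac1{1+\Lambda},\qquad\gamma=\frac1{1+\Lambda^2},\qquad\eta=\frac{\Lambda-1}{\Lambda(\Lambda+1)}\in[0,1].$$
By (3), $G^1\ge\mathbb E[sr^1+s(1-s)m^1]$. By Lemma 1 and (A.3), $L^0\le b^1+r^1+\frac\Lambda2m^1$. Therefore
$$
\begin{aligned}
\Gamma-\gamma\,\mathbb EL^0&\ge\mathbb E\Big[(1-\gamma)b^1+(s-\gamma)r^1+\big(s(1-s)-\tfrac{\gamma\Lambda}2\big)m^1\Big]\\
&=(1-\gamma)\,\mathbb E\Big[b^1+\eta r^1+\tfrac\Lambda2\eta^2m^1\Big].
\end{aligned}
$$
The last expression is nonnegative by (A.4) with $\tau=-\eta$. This proves the first bound.

Now let $\beta\le1/(2\Lambda)$. Inequality (4) with $s=1/2$, together with (A.3), gives
$$G^1+\beta G^2\ge\tfrac12\mathbb Em^1\ge\mathbb EL^1/\Lambda .$$
By (5), $G^2\le\mathbb EL^1$. Hence $\Gamma\ge G^1\ge\mathbb EL^1/(2\Lambda)$.

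The series in (A.5) also gives $\Gamma\ge\mathbb E[L^0-L^1]+\beta G^2\ge\mathbb E[L^0-L^1]$. Combining the two bounds gives $\mathbb EL^0\le(1+2\Lambda)\Gamma$.

**Part (v).** With $\beta_i=0$, (A.2) gives $\mathbb Er^t\ge\mathbb Em^t$. Apply Lemma 1, then (A.4) with $\tau=1/\Lambda$, and finally (A.3):
$$
\begin{aligned}
\mathbb E[L^{t-1}-L^t]&\ge\Big(1+\frac1\Lambda\Big)\mathbb Er^t-\frac{\mathbb Em^t}{2\Lambda}\\
&\ge\Big(1+\frac1{2\Lambda}\Big)\mathbb Em^t\ \ge\ \frac{2\Lambda+1}{\Lambda^2}\,\mathbb EL^t .
\end{aligned}
$$
Rearranging proves the claim. ∎

### A.2 Proof of Proposition 1

Let $v$ be the given quadratic surplus function and put $x=p-p^0$. Take a smooth, compactly supported $\chi$ that equals one near zero. For coefficients $\theta_{jk}$ and $\rho>0$, define
$$\tilde v(p)=v(p)+\chi(x/\rho)\cdot\tfrac12\sum_{j\ne k}\theta_{jk}x_j^2x_k .$$
The perturbation has zero gradient and Hessian at $p^0$. Its Hessian is $O(\rho)$ uniformly in $p$. For small $\rho$, then, $\tilde v$ is strictly convex and claim 1 holds.

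The perturbation vanishes on every coordinate axis through $p^0$. Each firm's profit against $p^0_{-j}$ is therefore the original strictly concave quadratic, and $p^0$ is a strict equilibrium. By continuity, profit stays strictly concave on the compact interval $\mathcal P_j$ when subsidies are small and rivals' prices are near $p^0$. So nearby equilibria are exactly the nearby solutions of the first-order conditions
$$\partial_j\tilde v+(p_j-c_j+\sigma_j)\,\partial_{jj}\tilde v=0 .$$

Since $p^0-c=q^0$, differentiating gives $J\dot p=-\sigma$, where
$$J_{jj}=2,\qquad J_{jk}=-D_{jk}+q_j^0\theta_{jk}\quad(j\neq k).$$
Every matrix $J$ with diagonal $2$ arises from some choice of $\theta$. Put $w=-Dq^0$. When $J$ is invertible,
$$\dot W_\sigma=(p^0-c)\cdot D\dot p=w\cdot J^{-1}\sigma .$$

Label products so that $w_1w_2\ne0$. Let $z=(w_1e_1-w_2e_2)/2$, where $e_j$ is the $j$th unit vector, and set
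$$J^+=2I+\frac{e_1(w-2z)^{\mathsf T}}{z_1},\qquad J^-=2I-\frac{e_2(w+2z)^{\mathsf T}}{z_2}.$$
Both matrices have diagonal $2$, and $(J^\pm-2I)^2=0$. They are therefore invertible, and the best-reply Jacobians $-(J^\pm-2I)/2$ are nilpotent. With the implicit function theorem, this gives claim 2.

Finally, $(J^\pm)^{\mathsf T}(\pm z)=w$. Hence $\dot W^\pm_\sigma=\pm z\cdot\sigma$, which is claim 3. ∎

### A.3 Proof of Theorem 2

**The environment.** Let $a_i=1$ for half of the firms and $a_i=-1$ for the rest. Let $p_i^0=n+2$, $q_i^0=n+1$, and $\mathcal P=[0,2n+4]^n$. With $x=p-p^0$ and $x_+$ its positive part, define
$$v(p)=-q^0\cdot x+\tfrac12(a\cdot x)^2+\tfrac12\|x_+\|^2 .$$
Assumption 1 holds, and Definition 2 holds with $M=I$ and $\Lambda=n+1$.

The types $w_i$ are independent and uniform on $[0,1]$, and each firm observes only its own. Costs are $c_i=p_i^0-z_i$, where
$$z_i=\begin{cases}n+w_i&\text{if }a_i=1,\\ n+\frac12-w_i&\text{if }a_i=-1.\end{cases}$$

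If firm $i$ alone changes its price by $u$, it earns $(z_i+u)(q_i^0-u-u_+)$. Since $z_i\le q_i^0\le2z_i$, this is maximized at $u=0$. So the status quo is a Nash equilibrium in every state.

**Surplus.** Put $Y=-a\cdot x$, $k=x_+$, and $Z=a\cdot z=\sum_iw_i-n/4$. The change in demand is $y=q(p)-q^0=aY-k$, and
$$W(p)-W(p^0)=ZY-\tfrac12Y^2-z\cdot k-\tfrac12\|k\|^2.\tag{A.6}$$
At $p=c$ we have $k=0$ and $Y=Z$, so $L^0=Z^2/2$. Hence $\mathbb EL^0\ge(\mathbb EZ)^2/2=n^2/32$.

**Information rents.** Fix an acceptable equilibrium. Let $\bar y_i$ be the discounted average of $y_i$. Let $R_i(w_i)\ge0$ be the expected gain of type $w_i$ over its status quo profit.

Types are independent, so the gain from any fixed strategy is affine in $w_i$, with slope $a_i\mathbb E\bar y_i$. Each type can use any other type's strategy. Thus $R_i$ is convex, with bounded subgradient $a_i\mathbb E[\bar y_i\mid w_i]$. Integrating gives
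$$\mathbb ER_i=R_i(0)+\mathbb E[(1-w_i)a_i\bar y_i]\ \ge\ \mathbb E[(1-w_i)a_i\bar y_i].$$
Households do not lose, so $\Gamma\ge\sum_i\mathbb ER_i$. It follows that
$$\Gamma\le2\Gamma-\sum_i\mathbb E[(1-w_i)a_i\bar y_i].\tag{A.7}$$

**A pointwise bound.** Let $X=2Z-\sum_i(1-w_i)=3\sum_i(w_i-\frac12)$. By (A.6), at any price vector,
$$
\begin{aligned}
&2\big(W(p)-W(p^0)\big)-\sum_i(1-w_i)a_iy_i\\
&\qquad=XY-Y^2-\|k\|^2-\sum_ik_i\big(2z_i-a_i(1-w_i)\big)\ \le\ \frac{X^2}{4},
\end{aligned}
$$
because $k_i\ge0$ and $2z_i\ge1$. Average over dates and take expectations. Since $\mathbb EX^2=3n/4$, (A.7) gives
$$\Gamma\le\frac{3n}{16}\le\frac6n\,\mathbb EL^0 .\qquad∎$$

### A.4 Proof of Proposition 2

Fix $(p,q)$ with $x\cdot(q-q^0)<0$, where $x=p-p^0$. Put $e=q^0-q-\epsilon x$. For small $\epsilon>0$ we have $e\cdot x>\epsilon$. Consider the market with $c=p$ and
$$v(p^0+u)=-q^0\cdot u+\frac\epsilon2\|u\|^2+\frac1{2\epsilon}\big(e\cdot u-e\cdot x+\epsilon\big)_+^2 .$$
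It satisfies Assumption 1. Demand is $q^0$ at $p^0$ and $q$ at $p$, and $B(p,p^0)=\frac\epsilon2(\|x\|^2+1)$.

At $p$ every firm prices at cost. The protection of firms therefore requires $T_i(p,q)\ge q_i^0\cdot(p_i^0-p_i)$ for each $i$. The protection of households requires
$$\sum_iT_i(p,q)\le v(p)-v(p^0)=q^0\cdot(p^0-p)+B(p,p^0).$$
Letting $\epsilon\to0$ forces equality for every firm. ∎

### A.5 Proof of Proposition 3

The increments are now
$$r_i^t=p_i^t\cdot(q_i^t-q_i^{t-1})-K_i(q_i^t)+K_i(q_i^{t-1}),$$
$$b^t=V(q^t)-V(q^{t-1})-p^t\cdot(q^t-q^{t-1})\ge0 .$$
As before, $L^{t-1}-L^t=b^t+r^t$.

A firm that holds its output fixed has zero increments. This proves the analogue of Theorem 1(i) and shows that $G_i^t\ge0$. The proof of Lemma 3 then applies, so $G_i^t\to0$.

By (2), the partial sums of $\mathbb Er^t$ are bounded below. Hence $\sum_t\mathbb Eb^t<\infty$, and $b^t\to0$ almost surely. Strict concavity and compactness imply $q^t-q^{t-1}\to0$ almost surely.

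Define firm $i$'s forgone price-taking profit as
$$\rho_i^t=\max_{x\in Q_i}\big\{p_i^t\cdot(x-q_i^t)-K_i(x)+K_i(q_i^t)\big\},$$
and let $x_i^t$ be the maximizer of least norm. Concavity of $V$ gives $L^t\le\sum_i\rho_i^t$.

Fix $s\in(0,1)$. At date $t+1$, firm $i$ can produce $q_i^t+s(x_i^t-q_i^t)$ and hold that output forever. Let $d$ be the diameter of $Q$, and let $\psi$ be the modulus of continuity of $\nabla V$ on $Q$, which may depend on the state. By convexity of $K_i$, the unprofitability of this deviation implies
$$G_i^{t+1}\ge s\,\mathbb E\Big[\rho_i^t-d\,\psi\big(sd+\|q^{t+1}-q^t\|\big)\Big].$$
The function $\psi$ is nondecreasing and uniformly bounded. The reverse Fatou lemma therefore gives
$$\limsup_t\mathbb E\rho_i^t\le d\,\mathbb E\psi(2sd).$$
The right side tends to zero as $s\downarrow0$. Hence $\mathbb EL^t\to0$. ∎

### A.6 Proof of Proposition 4

Lemma 2 and (A.2) hold with date-$t$ demand in place of $q$, by the same deviation. Sum (A.2), and use (2) and the boundedness of $G_i^t$:
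$$\sum_{t=1}^N\mathbb E\|g^t\|^2\le\kappa\sum_{t=1}^N\mathbb Er^t+O(1).$$

Let $L_t(\cdot)$ be deadweight loss under $v_t$. Applying Lemma 1 to $v_t$ gives
$$r^t\le L_t(p^{t-1})-L_t(p^t)+\epsilon\|g^t\| .$$
By (A.1),
$$L_t(p^{t-1})\le L_{t-1}(p^{t-1})+2\epsilon\|g^{t-1}\| .$$
Telescoping yields $\sum_{t=1}^N r^t\le3\epsilon\sum_{t=1}^N\|g^t\|+O(1)$.

Put $F_N=\frac1N\sum_{t=1}^N\mathbb E\|g^t\|^2$. By the Cauchy–Schwarz inequality, $F_N\le3\kappa\epsilon\sqrt{F_N}+O(1/N)$. The result follows. ∎
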